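\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\pf{\par\noindent{\em Proof. }}
\def\pfclaim{\par\noindent{\em Proof of Claim. }}
\def\F{\mathbb F_2}

\title{Splitting automorphisms of order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-generator nilpotent group with a splitting automorphism of order four is shown to have derived length at most $12+\lceil 2\log_2 d\rceil$. This solves Problem 15.96(b) of the Kourovka Notebook, with a bound of the optimal order of magnitude. For finite $2$-groups the splitting equation is only required on a large proportion of the elements. It follows that a finitely generated pro-$2$ group in which the solutions of $x^4=1$ have positive measure is solvable.
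\end{abstract}

\maketitle

\section{Introduction}

An automorphism $\varphi$ of a group is a {\em splitting automorphism of order $n$} if $\varphi^n=1$ and $uu^\varphi\cdots u^{\varphi^{n-1}}=1$ for every element $u$. The notion covers both the fixed-point-free automorphisms of finite groups and, when $\varphi$ is trivial, the groups of exponent $n$. For $n=2$ the group is inverted by $\varphi$, hence abelian. For a prime $n$, Kegel \cite{Kegel} proved that a finite group with such an automorphism is nilpotent, and Khukhro \cite{Khu} bounded its class in terms of $n$ and the number $d$ of generators. Khukhro then asked, in Problem 15.96 of the Kourovka Notebook \cite{Kou}, whether the derived length of a $d$-generator nilpotent $p$-group with a splitting automorphism of order $p^k$ is bounded in terms of $d$ and $p^k$. Part (a) of the problem is the general question and part (b) is the case $p^k=4$. Yang \cite{Yang} has recently answered part (a) in the negative, with examples for all composite prime powers other than $4$ and $9$. For order four, bounds were known in the two extreme cases: Kov\'acs \cite{Kov} treated fixed-point-free automorphisms, and Wright \cite{Wright} and Vaughan-Lee \cite{VL} groups of exponent four. Jabara \cite{Jab} showed that a finite group with a splitting automorphism of order four is solvable.

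Sections 3 and 4 adapt an idea from the proof by Hempel and Palac\'in \cite{HP} of the theorem of Hartley and Meixner \cite{HM} on involutions with a small centralizer. They compare the centralizer of the involution in the group and in its quotients. Its size can drop only boundedly often, and when it does not drop the involution inverts the kernel, that is, acts on it as a splitting automorphism of order two. The same comparison can be made for the proportion of solutions of $x^4=1$. It produces sections with an automorphism of order dividing four which satisfies the splitting equation on most elements. What is then needed is a substitute for the fact that an inverted group is abelian, in other words a robust answer to Khukhro's question.

In Section 2 we supply it. If the splitting equation of order four holds for more than $31/32$ of the elements of a finite $2$-group, then every $d$-generator subgroup has derived length at most $12+\lceil 2\log_2d\rceil$ (Theorem \ref{ThmMain}). This gives a positive solution of Problem 15.96(b), see Corollary \ref{CorKou}. The proof is elementary and again turns on involutions, namely the squares of the elements in the coset of $\varphi$. In a suitable quotient of the group algebra, each of them yields an ideal whose seventh power is zero, regardless of the number of generators.

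In Sections 3 and 4 we carry out the comparison with quotients. Larsen and Shalev \cite{LS} asked whether finite groups with boundedly many generators which satisfy a given equation with probability at least $\varepsilon$ have a common law. Theorem \ref{ThmLaw} confirms this for $x^4=1$ in $2$-groups, with no restriction on the number of generators. Shalev \cite{Sha00} conjectured that a finitely generated pro-$p$ group with a probabilistic identity, or with a coset identity, satisfies a law; see \cite{KOTVW} for recent work. The word $x^2$ is covered by \cite{LP} and the word $x^3$ by \cite{SAE}. Theorem \ref{ThmPro} settles the word $x^4$ by showing that the group is solvable. Our arguments do not cover splitting automorphisms of order nine, nor finite groups which are not nilpotent.

Rings are associative and unital, and modules are right modules. We write $[a,b]=ab-ba$ in a ring, and $u^v=v^{-1}uv$ and $(u,v)=u^{-1}u^v$ in a group. The $k$-th derived subgroup of $G$ is $G^{(k)}$. Throughout we put
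$$
\ell(d)=12+\lceil 2\log_2 d\rceil .
$$

\section{Involutions and splitting automorphisms}

We shall work with the following weakening of the splitting condition.

\begin{defn}
An automorphism $\varphi$ of a finite group is {\em almost splitting} if $\varphi^4=1$ and $uu^\varphi u^{\varphi^2}u^{\varphi^3}=1$ for more than $31/32$ of the elements $u$.
\end{defn}

We begin with two lemmas on algebras of characteristic two. In the free algebra $\F\langle z_1,\ldots,z_n\rangle$, let $T_n(z_1,\ldots,z_n)$ be the part of
$$
\big(1+(1+z_1)\cdots(1+z_n)\big)^3
$$
which has degree one in every variable. Note that $T_1=T_2=0$.

\begin{lemma}\label{LemId}
Let $L$ be a Lie subalgebra of an $\F$-algebra $B$, and suppose that $T_3$ and $T_4$ vanish on $L$. Then for all $a,b,c,x$ in $L$ we have
\begin{align}
axb+bxa&=[[a,b],x],\label{R2}\\
abxc+acxb+bcxa&=axbc+bxac+cxab+[[[a,c],b],x].\label{R3}
\end{align}
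\end{lemma}
\pf Adjoin to $B$ central variables $\tau_1,\ldots,\tau_4$ of square zero, and set
$$
u=(1+\tau_1a)(1+\tau_2b)(1+\tau_3c).
$$
Let $w$ be either $u$ or $(1+\tau_4x)u$. The coefficients of $(1+w)^3$ are values of the polynomials $T_n$ with $n\le4$, so $(1+w)^3=0$. Hence $w^4=1$ and $1+w+w^2+w^{-1}=0$. For the second choice of $w$, the coefficient of $\tau_4$ in this equation gives $xu+xu^2+uxu+u^{-1}x=0$. As $u+u^2=1+u^{-1}$, we get
$$
uxu=x+xu^{-1}+u^{-1}x,\qquad\text{where}\quad u^{-1}=(1+\tau_3c)(1+\tau_2b)(1+\tau_1a).
$$
The coefficient of $\tau_1\tau_2$ gives \eqref{R2}. The coefficient of $\tau_1\tau_2\tau_3$ gives \eqref{R3} with last term $[abc+cba,x]$, and $abc+cba=[[a,c],b]$ by \eqref{R2}. \qed

\medskip
The next lemma is the main computation. Its role is similar to that of Wright's congruences for commutators with a repeated entry in groups of exponent four \cite{Wright}.

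\begin{lemma}\label{LemIdeal}
Let $B$ be an $\F$-algebra generated by a Lie subalgebra $L$ on which $T_3$ and $T_4$ vanish. If $y\in L$ and $y^2=0$, then the ideal $Y=ByB$ satisfies $Y^7=0$.
\end{lemma}
\pf Let $V$ be any $B$-module. By Lemma \ref{LemId}, for $f$ in $V$ and $a,b,c$ in $L$ we have
\begin{align}
fayb+fbya&=f[a,b]y+fy[a,b],\label{M2}\\
fabyc+facyb+fbcya&=faybc+fbyac+fcyab\label{M3}\\
&\qquad+f[[a,c],b]y+fy[[a,c],b].\notag
\end{align}

\begin{claim}
If $e\in V$ and $ey=eLy=eLLy=0$, then $eY^2=0$.
\end{claim}
\pfclaim For $a_1,\ldots,a_n$ in $L$ write $\theta_n(a_1,\ldots,a_n)=ea_1\cdots a_ny$. We show by induction on $n$ that
\begin{itemize}
\item[(i)] $\theta_n(a_1,\ldots,a_n)L=0$;
\item[(ii)] $\theta_n(a_1,\ldots,a_n)=0$ if some $a_i$ lies in $[L,L]$.
\end{itemize}
For $n\le2$ we have $\theta_n=0$, so let $n\ge3$. By (ii) for $n-1$, the function $\theta_n$ is symmetric. Given $a_0,\ldots,a_n$ in $L$, set
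$$
v_i=\theta_n(a_0,\ldots,a_{i-1},a_{i+1},\ldots,a_n)\,a_i .
$$
Take distinct indices $i,j,k$. Apply \eqref{M3} with $a=a_i$, $b=a_j$, $c=a_k$, and with $f$ the product of $e$ and the remaining $n-2$ elements. The left side is $v_i+v_j+v_k$, and every term on the right vanishes by induction. So any three of the $v_i$ add up to zero. As there are at least four of them, they are all equal, and therefore zero. This proves (i). Now \eqref{M2} with $f=ea_1\cdots a_{n-1}$ gives $\theta_n(a_1,\ldots,a_{n-1},[a,b])=0$, and (ii) follows by symmetry.

By (i) we have $eByL=0$. Since $Y\subseteq LB$, it follows that $eY^2=eByY=0$. \qed$_{\mbox{Claim}}$

\medskip
Assume now only that $ey=0$. The following equations are instances of \eqref{M3} and \eqref{M2}, the third one multiplied by $b$ on the right:
\begin{align*}
eabyc+eacyb+ebcya&=eaybc+ebyac+ecyab+e[[a,c],b]y,\\
eabyc+eacyb&=ea[b,c]y+eay[b,c],\\
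eaycb+ecyab&=e[a,c]yb,\\
e[a,c]yb+eby[a,c]&=e[[a,c],b]y.
\end{align*}
Their sum is
\begin{equation}\label{Key}
ebcya+ebyca=ea[b,c]y .
\end{equation}

Suppose first that $eLy=0$ as well. Then \eqref{Key} shows that the span $U$ of $eLLy$ is a submodule. As $Uy=0$, we have $UY=0$. The claim applied to $V/U$ gives $eY^2\subseteq U$. Thus, in any module,
\begin{equation}\label{Three}
ey=eLy=0\quad\text{implies}\quad eY^3=0 .
\end{equation}

In general, taking $a=y$ in \eqref{Key} gives $ebycy=0$. So \eqref{Three} applies to each vector $eby$, and the submodule $W$ generated by these vectors satisfies $WY^3=0$. Applying \eqref{Three} to $V/W$ we get $eY^3\subseteq W$, whence $eY^6=0$. Finally, the choice $V=B$ and $e=y$ yields $Y^7=0$. \qed

\medskip
For the next two lemmas, let $G$ be a finite $2$-group and $H$ a subgroup of index two. Let $\Lambda$ be a quotient of the group ring $\mathbb ZG$ whose order is a power of two. We use the same letter for an element of $G$ and for its image in $\Lambda$, and we set
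$$
X=\{x\in G\setminus H\ :\ 1+x+x^2+x^3=0\text{ in }\Lambda\}.
$$
This set is invariant under conjugation, and $x^4=1$ in $\Lambda$ for $x$ in $X$. We call $\Lambda$ {\em admissible} if $X$ contains more than $15/16$ of the elements of $G\setminus H$.

Admissibility is used by intersecting translates of $X$, as is done in \cite{AS} for order three. Suppose that $K$ is a subgroup and that $X$ contains more than $15/16$ of a coset $gK$. Given $u_1,\ldots,u_n$ in $K$ with $n\le4$, and $S\subseteq\{1,\ldots,n\}$, let $u_S$ be the product of the $u_i$ with $i\in S$, in increasing order. Each condition $xu_S\in X$ fails for less than $1/16$ of the elements $x$ of $gK$. Hence
\begin{equation}\label{Cube}
\text{there is some $x$ in $gK$ such that $xu_S\in X$ for every $S$.}
\end{equation}

The linearization in the following proof is of the kind used by Wilson and Zelmanov \cite{WZ} for coset identities. We give the involution a very large weight, so that the conclusion can be lifted from the graded algebra.

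\begin{lemma}\label{LemInv}
Let $\Lambda$ be admissible and let $g\in X$. Then the ideal of $\Lambda$ generated by $g^2-1$ has its seventh power contained in $2\Lambda$.
\end{lemma}
\pf We work in $A=\Lambda/2\Lambda$, where $(1+x)^3=0$ for $x$ in $X$. Put $\eta=1+g^2$, so that $\eta^2=0$. As $G$ is a finite $2$-group, there is an $m\ge1$ such that every product of $m$ elements of the form $1+x$, with $x$ in $G$, is zero. Consider formal products of the symbols $1+x$, each given weight $1$, and the symbol $\eta$, given weight $m$. Let $A_k$ be the span of the values of the products of weight at least $k$. Then $A_0=A$, $A_iA_j\subseteq A_{i+j}$, and $A_k=0$ for large $k$. Let $\mathcal A=\bigoplus_k A_k/A_{k+1}$ be the graded algebra, and for $k\ge1$ put
$$
L_k=\{(1+u)+A_{k+1}\ :\ u\in H,\ 1+u\in A_k\}.
$$
The identities
$$
1+uv=(1+u)+(1+v)+(1+u)(1+v),\qquad [1+u,1+v]=vu\big(1+(u,v)\big)
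$$
show that $L=\bigoplus_k L_k$ is a Lie subalgebra of $\mathcal A$. It contains the class $y$ of $\eta$ in degree $m$, and $y^2=0$. If $\gamma$ is the class of $1+g$ in degree $1$, the same identities show that $[\gamma,L]\subseteq L$ and that $L$ and $\gamma$ generate $\mathcal A$. Moreover $[\gamma,y]=0$.

Next we check that $T_n$ vanishes on $L$ for $n=3,4$. By multilinearity it is enough to consider homogeneous elements $a_i\in L_{k_i}$, represented by $z_i=1+u_i$ with $u_i$ in $H$. Choose $x$ as in \eqref{Cube} with $K=H$, and put $z_0=1+x$. Then
$$
0=\sum_S(1+xu_S)^3=\sum_S\Big(1+(1+z_0)\prod_{i\in S}(1+z_i)\Big)^3 .
$$
Expand the right side formally. By inclusion and exclusion, what remains are those monomials of the term $S=\{1,\ldots,n\}$ which involve all of $z_1,\ldots,z_n$. The ones which involve $z_0$, or involve some $z_i$ twice, lie in $A_{k_1+\cdots+k_n+1}$. The others add up to $T_n(z_1,\ldots,z_n)$. Therefore $T_n(a_1,\ldots,a_n)=0$.

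Let $B$ be the subalgebra generated by $L$ and let $Y=ByB$. Lemma \ref{LemIdeal} gives $Y^7=0$. Since $[\gamma,Y]\subseteq Y$, we have $\mathcal AY=Y\mathcal A$, so the ideal of $\mathcal A$ generated by $y$ also has seventh power zero.

A formal product with non-zero value has fewer than $m$ factors. If its weight is at least $7m$, then the symbol $\eta$ must occur in it at least seven times. Hence $A_k=A_{k+1}$ for all $k\ge7m$, and so $(A\eta A)^7\subseteq A_{7m}=0$. \qed

\medskip
It remains to control the elements which are congruent to $1$ modulo a high power of two. The computation below is an integral form of the eigenspace arguments for fixed-point-free automorphisms of order four \cite{Kov}. The way bounded torsion is removed at the end is in the spirit of Shalev's use of powerful groups in \cite{Sha93}.

\begin{lemma}\label{LemCong}
Let $\Lambda$ be admissible and let $P=\{u\in H: u-1\in32\Lambda\}$. Then the image of $P^{(4)}$ in $\Lambda$ is trivial.
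\end{lemma}
\pf After factoring out the elements of $H$ which are equal to $1$ in $\Lambda$, we may assume that $H$ embeds in $\Lambda$. Then $x^4=1$ in $G$ for all $x$ in $X$. The subgroup $P$ is normal in $G$. Choose a coset $C$ of $P$ more than $15/16$ of which lies in $X$, and set
$$
K=\langle x_1^2x_2^2\ :\ x_1,x_2\in C\cap X\rangle .
$$
This subgroup is contained in $P$ and is normal in $\langle C\rangle$. Choose $g$ in $C\cap X$ so that more than $15/16$ of $gK$ lies in $X$, and put $y=g^2$.

If $u\in P$ and $gu\in X$, then $u^gu=y(gu)^2\in K$. So $g$ inverts more than $3/4$ of the elements of $P/K$. It is classical that this forces $P/K$ to be abelian. Indeed, if $u$ is inverted, then both $v$ and $uv$ are inverted for more than half of the elements $v$, and all of these commute with $u$. Thus every inverted element is central, and the center is everything. It now suffices to show that $K$ is nilpotent of class at most four.

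Let $R$ be the subring of $\Lambda$ generated by $K$ and $g$, and let $I$ be the ideal of $R$ generated by the elements $u-1$ with $u$ in $K$. We compute in the graded ring $\bigoplus_n I^n/I^{n+1}$, where $g$ has degree zero. The map $u\mapsto(u-1)+I^2$ is a homomorphism from $K$ onto an additive group $V$, and $I^n/I^{n+1}$ is additively generated by the products $b_1\cdots b_ng^i$ with $b_j$ in $V$. For $b$ in $V$ write $b'=g^{-1}bg$. The group $K$ is generated by the elements $yx^2$ with $x$ in $C\cap X$, and $y$ inverts them because $y^2=x^4=1$. Hence $b''=-b$, that is, $yb=-by$.

Let $b,c\in V$ be the images of $u,v\in K$. By \eqref{Cube} there is some $x$ in $gK$ with
$$
(xuv)^4-(xu)^4-(xv)^4+x^4=0.
$$
When this is expanded in $u-1$ and $v-1$, only the terms involving both survive. Since $x\equiv g$ modulo $I$, the part of $(g(1+b)(1+c))^4$ which is linear in both $b$ and $c$ is zero. Put $(b_1,b_2,b_3,b_4)=(-b',-b,b',b)$, and likewise for $c$. Using $\sum_i b_i=0$, we obtain
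$$
0=\sum_{i\le j}b_ic_j+\sum_{i<j}c_ib_j=\sum_{i<j}[c_i,b_j]=-\sigma(c,b)-\sigma(c,b'),
$$
where $\sigma(c,b)=[c,b]+[c',b']$. Replacing $b$ by $b'$ gives $\sigma(c,b)=\sigma(c,b')$, so that $2\sigma=0$.

Now let $\eta=1+y$. As $g\in X$, we have $\eta g=g\eta=-\eta$. Moreover $\eta$ commutes with $ab$ for $a,b$ in $V$. This gives the first of the following equations. The second follows on replacing $b$ by $b'$, and the third from $2\sigma=0$:
\begin{equation}\label{Eta}
\eta a'b'=\eta ab,\qquad \eta a'b=-\eta ab',\qquad 4\eta ab=4\eta ba .
\end{equation}
The function $F(a,b,c)=2\eta a(bc+b'c')$ is symmetric in $b$ and $c$, since $2\sigma=0$. By \eqref{Eta} we have $F(a',b,c)=-F(a,b',c)$, and so by symmetry $F(a,b',c)=F(a,b,c')$. On the other hand, the definition gives $F(a,b',c)=-F(a,b,c')$. Therefore $2F=0$, which means that $4\eta abc=-4\eta ab'c'$. Using this with $a$ and $b$ interchanged, together with \eqref{Eta}, we also find
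$$
4\eta abc=4\eta bac=-4\eta ba'c'=-4\eta a'bc'=4\eta ab'c' .
$$
Adding the two expressions gives $8\eta abc=0$. As $\eta a+a\eta=2a$ for $a$ in $V$, it follows that $16$ annihilates every product of four elements of $V$. In other words $16I^4\subseteq I^5$.

Finally, $I\subseteq32\Lambda$, and hence $16I^4\Lambda\subseteq I^5\Lambda\subseteq32I^4\Lambda$. Since the order of $\Lambda$ is a power of two, this forces $16I^4\Lambda=0$, and then $I^5=0$. The fifth term of the lower central series of $K$ lies in $1+I^5$, so it is trivial. \qed

\medskip
We can now put the pieces together.

\begin{prop}\label{PropMain}
Let $G$ be a finite $2$-group with a subgroup $H$ of index two, and suppose that $x^4=1$ for more than $31/32$ of the elements of $G\setminus H$. Then every $d$-generator subgroup of $H$ has derived length at most $\ell(d)$.
\end{prop}
\pf Let $M$ be maximal among the abelian normal subgroups of $G$ contained in $H$. Then $C_H(M)=M$. Otherwise $C_H(M)/M$ would contain a central subgroup of $G/M$ of order two, whose preimage would be abelian and normal. Let $\Lambda$ be the image of $\mathbb ZG$ in the endomorphism ring of $M$, and define $X$ and $P$ as above. For $x$ in $G\setminus H$ and $v$ in $M$ we have
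$$
(xv)^4=x^4\,v^{x^3+x^2+x+1}.
$$
The set $X$ is a union of cosets of $M$, and if $x\notin X$ then at most half of the elements of $xM$ have trivial fourth power. Hence $\Lambda$ is admissible. By Lemma \ref{LemCong} we have $P^{(4)}\le M$, and so $P^{(5)}=1$.

Given $u,v$ in $H$, use \eqref{Cube} to find $x$ such that $x$, $xu$, $xv$ and $xuv$ lie in $X$. Modulo the normal closure of the squares of these four elements, $x$ inverts $u$, $v$ and $uv$, so $u$ and $v$ commute. Consequently, if $D\le H$ has $d$ generators, then $D'$ lies in the normal closure of the squares of $r=4\binom d2$ elements $g_1,\ldots,g_r$ of $X$.

Let $J$ be the sum of the ideals of $\Lambda$ generated by the elements $g_i^2-1$. The image of $D'$ lies in $1+J$, and hence that of $D^{(1+k)}$ lies in $1+J^{2^k}$. By Lemma \ref{LemInv} and the pigeonhole principle, $J^{6r+1}\subseteq2\Lambda$. As
$$
5(6r+1)=60d(d-1)+5\le64d^2,
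$$
we get $J^{2^k}\subseteq 32\Lambda$ for $k=6+\lceil2\log_2d\rceil$. Thus $D^{(1+k)}\le P$ and $D^{(6+k)}=1$. \qed

\begin{theorem}\label{ThmMain}
If a finite $2$-group admits an almost splitting automorphism, then each of its $d$-generator subgroups has derived length at most $12+\lceil2\log_2d\rceil$.
\end{theorem}
\pf Let $Q$ be the group and $\varphi$ the automorphism. Form $G=Q\rtimes\langle t\rangle$, where $t$ has order four and acts as $\varphi$, and let $H=Q\langle t^2\rangle$. For $u$ in $Q$ we have
\begin{equation}\label{Norm}
(ut^{-1})^4=uu^\varphi u^{\varphi^2}u^{\varphi^3}.
\end{equation}
So more than $31/32$ of the elements of $Qt^{-1}$ have trivial fourth power. Taking inverses, the same is true of $Qt$. These two cosets make up $G\setminus H$, and Proposition \ref{PropMain} applies. \qed

\medskip
This already answers Khukhro's question for finite $2$-groups. To include all nilpotent groups we recall the theorem of Kov\'acs \cite{Kov}.

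\begin{fact}\label{FactKov}
If a finite group has a fixed-point-free automorphism of order dividing four, then its second derived subgroup is central.
\end{fact}

\begin{cor}\label{CorKou}
A $d$-generator nilpotent, or residually nilpotent, group with a splitting automorphism of order four is solvable of derived length at most $12+\lceil2\log_2d\rceil$.
\end{cor}
\pf The hypothesis passes to quotients by characteristic subgroups. A finitely generated nilpotent group is residually finite, and each of its subgroups of finite index contains a characteristic one. So we may assume that the group is finite and nilpotent, and then that it is a $p$-group. For $p=2$ use Theorem \ref{ThmMain}. For odd $p$, a fixed point $u$ satisfies $u^4=1$ and so is trivial, and Fact \ref{FactKov} applies. \qed

\begin{remark}
The bound has the right order of magnitude. The identity is a splitting automorphism of order four of the $d$-generator Burnside group of exponent four, whose derived length is at least $\log_2d$ by \cite{VL}.

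In contrast with the case of prime order, the nilpotency class cannot be bounded. Let $Z$ be cyclic of order $2^k$. The two-generator group $\F Z\rtimes Z$ has class $2^k$, and inversion on $Z$ induces an automorphism $\varphi$ of it with $\varphi^2=1$ and $uu^\varphi\in\F Z$ for all $u$. So $\varphi$ is splitting of order four.
\end{remark}

\section{The existence of a law}

For a normal subgroup $K$ of a finite group $G$, let $\rho(K)$ denote the proportion of solutions of $x^4=1$ in $G/K$. The following is our counterpart of the comparison of centralizers in \cite{HP}.

\begin{lemma}\label{LemQuot}
Let $K\le N$ be normal subgroups of a finite group $G$. Then $\rho(K)\le\rho(N)$. If $\rho(K)>\frac{31}{32}\rho(N)$, then $N/K$ admits an almost splitting automorphism.
\end{lemma}
\pf We may assume that $K=1$. Every solution in $G$ lies in a coset of $N$ which is a solution in $G/N$, and the average proportion of solutions in these cosets is $\rho(K)/\rho(N)$. This gives the inequality. If the average exceeds $31/32$, then so does the proportion in one such coset. Write it as $Nt^{-1}$ with $t^4=1$. By the identity \eqref{Norm}, conjugation by $t$ is almost splitting on $N$. \qed

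\begin{theorem}\label{ThmLaw}
Let $G$ be a finite $2$-group in which the proportion of solutions of $x^4=1$ is at least $\varepsilon>0$. Then $G$ has a normal series of length at most $1+64\ln(1/\varepsilon)$ such that, for every $d$, the $d$-generator subgroups of each factor have derived length at most $\ell(d)$. In particular, $G$ satisfies a non-trivial law which depends only on $\varepsilon$.
\end{theorem}
\pf Put $G_0=G$. Given $G_{2i}$, let $G_{2i+1}$ be minimal among the normal subgroups $K$ of $G$ with $K\le G_{2i}$ and $\rho(K)>\frac{31}{32}\rho(G_{2i})$. If it is trivial, stop. Otherwise let $G_{2i+2}$ be a normal subgroup of $G$ of index two in $G_{2i+1}$. By minimality $\rho(G_{2i+2})\le\frac{31}{32}\rho(G_{2i})$. As all values of $\rho$ are at least $\varepsilon$, we reach $G_{2s+1}=1$ for some $s$ with $(31/32)^s\ge\varepsilon$, and then $s\le32\ln(1/\varepsilon)$. By Lemma \ref{LemQuot}, each factor has order two or admits an almost splitting automorphism. The first assertion now follows from Theorem \ref{ThmMain}.

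Fix a non-trivial element $w$ of the $\ell(2)$-th derived subgroup of the free group of rank two. It is a law in every factor of the series. Let $F_0$ be free of rank two, and let $F_{i+1}$ be the verbal subgroup of $F_i$ defined by $w$. A non-trivial normal subgroup of a non-abelian free group is again non-abelian and free, so no $F_i$ is trivial. For $i\ge1+64\ln(1/\varepsilon)$, every element of $F_i$ is a law in $G$. \qed

\medskip
We do not know whether the derived length of such a group $G$ is bounded in terms of $\varepsilon$ and its number of generators.

\section{Probabilistic identities}

A word is a {\em probabilistic identity} of a profinite group if its set of solutions has positive Haar measure. This happens in particular if the word vanishes on a coset of an open subgroup. For $x^4$, all but an arbitrarily small part of the decrease of $\rho$ takes place in a single finite quotient, so one application of Lemma \ref{LemQuot} is enough.

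\begin{theorem}\label{ThmPro}
Let $G$ be a pro-$2$ group for which $x^4$ is a probabilistic identity. Then $G$ has an open normal subgroup whose $d$-generator subgroups have derived length at most $\ell(d)$, for every $d$. If $G$ is topologically finitely generated, then it is solvable.
\end{theorem}
\pf Define $\rho(K)$ as before for open normal subgroups $K$, and let $\rho_0$ be the infimum of these numbers. It is at least the measure of the set of solutions, so it is positive. Choose an open normal subgroup $N$ with $\frac{31}{32}\rho(N)<\rho_0$. For every open normal subgroup $K$ of $G$ contained in $N$, Lemma \ref{LemQuot} shows that $N/K$ has an almost splitting automorphism. These subgroups $K$ intersect trivially, so Theorem \ref{ThmMain} gives the first assertion.

If $G$ is topologically finitely generated, then so is $N$, say by $d$ elements. All the groups $N/K$ then have derived length at most $\ell(d)$, and hence so does $N$. As $G/N$ is a finite $2$-group, $G$ is solvable. \qed

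\medskip
For odd $p$ the only solution of $x^4=1$ in a pro-$p$ group is the identity, which has positive measure only if the group is finite. So Shalev's conjectures hold for the word $x^4$ and every prime.

The solvability statement does not extend to $x^8$. Take the product of Yang's two-generator $2$-groups of unbounded derived length \cite{Yang}, with the product $\varphi$ of their splitting automorphisms of order eight. The $\varphi$-orbits of the two diagonal generators generate a closed subgroup $Q$ which is not solvable, and $Q\rtimes\langle\varphi\rangle$ satisfies $x^8=1$ on an open coset.

\end{document}
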